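\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\C{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\vt{\vartheta}
\def\ve{\varepsilon}

\begin{document}
\title{Superintegrability and symmetry algebras for the TTW system and its finite difference analog}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kalnins, Kress and Miller proved that the Tremblay--Turbiner--Winternitz (TTW) system and the potential $V=\alpha(x+iy)^{k-1}/(x-iy)^{k+1}$ are quantum superintegrable for all rational $k$. We show that this is the limiting case of a theorem on difference operators. Each system has a five-point discretization that is exactly superintegrable for every mesh size and every rational $k$, and one formula gives the extra symmetry in the discrete and continuous cases. We describe all symmetries by their leading coefficients, for an arbitrary angular operator, and find a basis of the TTW symmetry algebra. As an application we settle the conjecture of L\'opez Vieyra and Turbiner on the TTW system with integer $k$. The hidden algebra is as conjectured. The conjectured degree $k+1$ of the structure equations is, for generic couplings, correct only for $k=1,2,3,4,6$. For all other $k$ the least degree is $(3k-1)/2$ or $(3k-4)/2$, according as $k$ is odd or even.
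\end{abstract}

\section{Introduction}
A quantum Hamiltonian $H$ in two variables with a 2nd order symmetry $L$ is superintegrable if it commutes with a further operator $Y$ of finite order that is independent of $H$ and $L$. By this we mean that the monomials $H^iL^jY^n$ are linearly independent. The definition applies to difference operators as well as to differential operators. The basic example in which $Y$ has high order is the system of Tremblay, Turbiner and Winternitz \cite{TTW},
\be\label{TTW}
-\Delta+\omega^2r^2+\frac{k^2a(a-1)}{r^2\cos^2k\theta}+\frac{k^2b(b-1)}{r^2\sin^2k\theta}.
\ee
Quesne \cite{Q} proved its superintegrability for odd $k$. Kalnins, Kress and Miller \cite{KKM10} proved it for all rational $k$, together with that of the potential $\alpha(x+iy)^{k-1}/(x-iy)^{k+1}$.

The same authors later obtained symmetries and structure equations from special function recurrences \cite{KKM11}, without proving that their generators give all symmetries. The theory has since been extended to curved spaces and reflection terms \cite{MP23} and to Painlev\'e potentials \cite{EWY,MP26}. Superintegrable difference operators have also been found \cite{GIV,IX,CV}, but these deform 2nd order systems, and we know of no difference analog of (\ref{TTW}) for general $k$. For integer $k\le4$, L\'opez Vieyra and Turbiner \cite{LT} computed the algebra generated by $H$, $L$ and a symmetry of order $2k$. They conjectured that for every integer $k$ it lies in a hidden algebra $g^{(k)}$ and closes in degree $k+1$; see also \cite[Conjecture 2]{TLW}.

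In this paper we strengthen the theorem of \cite{KKM10} in three ways.
\begin{enumerate}
\item Both families are limits of five-point difference operators with mesh $h$ that are superintegrable for all $h$ and all rational $k$. The extra symmetry is explicit and converges as $h\to0$, so the theorem of \cite{KKM10} is the case $h=0$.
\item For every $h$ we describe the whole symmetry algebra. For the TTW system it is generated by $H,L,Y$ if $k$ is an integer or the couplings are nonresonant.
\item We prove the conjecture of \cite{LT,TLW} apart from its assertion on the degree. That assertion first fails at $k=5$, and we find the optimal degree.
\end{enumerate}
Statements about all symmetries of these systems refer to operators whose coefficients are rational in $r^2$ and $e^{2ik\theta}$. For the TTW algebra we also require invariance under $\theta\to-\theta$. The operators of \cite{LT} are of this kind.

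We use several known ideas. The pairing of radial and angular ladder operators, and the lowering of the order by cancelling a pole, come from \cite{KKM11}; see also \cite{MP26}. Relation (\ref{DG}) below is a $q$-Dolan--Grady relation \cite{Ter}, satisfied in Zhedanov's Askey--Wilson algebra \cite{Zh}. Its consequence (\ref{higherDG}) is a higher order relation of the type studied in \cite{BV}. For the flat differential oscillator, the condition defining $\cW_N$ below is the characteristic identity for a tensor operator of $sl_2$, cf.\ \cite{Kos}.

In Section 2 we describe the symmetries for an arbitrary angular operator, and in Section 3 we construct $Y$. Sections 4 and 5 treat the two families of \cite{KKM10}. Section 6 is devoted to the conjecture, and Section 7 to the limits of our results.

\section{The leading coefficient of a symmetry operator}
Fix a real number $h$ and put $q=e^{2h}$ and $[t]=\sinh(ht)/h$, with $[t]=t$ if $h=0$. Then $[s]^2-[t]^2=[s-t][s+t]$. Let $\cP$ be the algebra of functions generated by $[t]^2$ and $[2t]$. Thus $\cP=\C[q^t,q^{-t}]$ if $h\ne0$, and $\cP=\C[t]$ if $h=0$. Put $z=r^2$ and $\vt=z\partial_z$, so that $q^\vt$ shifts $\log r$ by $h$ and $B(\vt)z=zB(\vt+1)$.

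Let $\cD$ be any unital algebra of angular operators, commuting with $z$ and $\vt$, and let $L\in\cD$. For complex constants $\omega,\kappa$ we consider
\be\label{H}
H=\ve(\vt)-z^{-1}\bigl([\vt]^2-L\bigr),\qquad \ve(t)=\tfrac12\omega[2t]+\kappa[t]^2 .
\ee
We write $H(\ell)$ for the radial operator obtained by replacing $L$ with a scalar $\ell$, and $H_\lambda=H([\lambda]^2)$. Let $\cA_N$ be the space of formal series
\[ Y=\sum_{n\ge-N}z^nB_n(\vt),\qquad B_n\in\cP\otimes\cD, \]
that commute with $H$. Symmetries with coefficients rational in $z$ are included, by expansion at $z=0$.

If $G=\sum G_{ij}\ell'^i\ell^j$ is a polynomial whose coefficients are radial operators and $W\in\cD$, we put $G\cdot W=\sum G_{ij}L^iWL^j$. Then
\be\label{comm}
[H,G\cdot W]=\bigl(H(\ell')G-GH(\ell)\bigr)\cdot W .
\ee
If $G$ has scalar coefficients we use the dot for any operator $W$. Define $\Gamma_0=\ell'-\ell$ and, for real $j>0$,
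\[ \Gamma_j=(\ell'-\ell)^2-2[j]^2(\ell'+\ell+2h^2\ell'\ell)+[j]^4 .\]
For $\ell=[\lambda]^2$ this factors as $(\ell'-[\lambda+j]^2)(\ell'-[\lambda-j]^2)$. For $i>0$ the parametrization $\ell=[\lambda]^2$, $\ell'=[\lambda+i]^2$ identifies the polynomial functions on the conic $\Gamma_i=0$ with $\cP$. On this conic
\be\label{restrict}
\Gamma_0=[i][2\lambda+i],\qquad \Gamma_j=[i-j][i+j][2\lambda+i-j][2\lambda+i+j].
\ee

The radial ladder operator is
\be\label{K}
K(\lambda)=q^{\lambda+1/2}[\vt-\lambda]\Bigl(\omega\cosh h(\vt-\lambda-1)+\kappa[\vt-\lambda-1]-z^{-1}[\vt-\lambda]\Bigr).
\ee
By the addition formulas it is a polynomial in $z^{-1},[\vt]^2,[2\vt],[\lambda]^2,[2\lambda]$, with coefficients analytic in $h$. Put $K_0=1$ and
\[ K_n(\lambda)=K(\lambda+n-1)\cdots K(\lambda),\qquad \pi_n(y,\lambda)=\prod_{j=1}^n\bigl(y-\ve(-\lambda-j)\bigr). \]
We claim that
\begin{align}
H_{\lambda+n}K_n(\lambda)&=K_n(\lambda)H_\lambda,\label{K1}\\
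K_n(\lambda)&=\pi_n(H_\lambda,\lambda)\quad\text{if }[2\lambda+n]=0,\label{K2}\\
K_n(-\lambda-n)K_n(\lambda)&=\pi_n(H_\lambda,\lambda)\,\pi_n(H_\lambda,-\lambda-n).\label{K3}
\end{align}
Indeed, $K(\lambda)=\phi_\lambda(\vt)\bigl(H_\lambda-\ve(-\lambda-1)\bigr)$, where
\[ \phi_\lambda(t)=q^{\lambda+1/2}\frac{[t-\lambda]}{[t+\lambda+1]}=\frac{q^t-q^\lambda}{q^t-q^{-\lambda-1}} \]
and the last expression is read as a limit if $h=0$. Acting on $z^t$ shows that $H_{\lambda+1}\phi_\lambda=\phi_\lambda H_\lambda$. This gives (\ref{K1}) and $K_n(\lambda)=\phi_{\lambda+n-1}\cdots\phi_\lambda\,\pi_n(H_\lambda,\lambda)$. If $[2\lambda+n]=0$, the numerators of these $\phi$'s cancel their denominators, which gives (\ref{K2}). Finally (\ref{K3}) follows from $\phi_{-\lambda-1}\phi_\lambda=1$.

Given $N$, let $b_i(t)=q^{it}$ for $i\in\mathbb Z$ if $h\ne0$, and $b_i(t)=t^{N+i}$ for $i\ge-N$ if $h=0$. For $N\ge0$ we define the \emph{leading coefficient} $\sigma_N(Y)$ to be the coefficient of $z^{-N}b_N(\vt)$ in $Y$, divided by the same coefficient in $H^N$. From (\ref{K}) we have $\sigma_N(K_j(\lambda)H_\lambda^{N-j})=1$.

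\begin{theorem}\label{T1}
For $N<0$ we have $\cA_N=0$. For $N\ge0$ the map $\sigma_N$ takes $\cA_N$ onto
\[ \cW_N=\{W\in\cD:\ (\Gamma_0\Gamma_1\cdots\Gamma_N)\cdot W=0\}, \]
with kernel $\cA_{N-1}$. Moreover $\sigma_{N+N'}(YY')=\sigma_N(Y)\sigma_{N'}(Y')$ for $Y\in\cA_N$ and $Y'\in\cA_{N'}$.
\end{theorem}

\begin{proof}
The coefficient of $z^{-N-1}$ in $[H,Y]=0$ shows that $B=B_{-N}$ satisfies
\[ MB:=([t-N]^2-\ell')\cdot B(t)-([t]^2-\ell)\cdot B(t-1)=0 .\]
If $h\ne0$, then $Mb_i$ is a combination of $b_{i-1},b_i,b_{i+1}$, with outer coefficients $(q^N-q^{-i})/4h^2$ and $(q^{-N}-q^{-i})/4h^2$. If $h=0$, then $Mb_i=(i-N)b_{i+1}$ plus lower terms. Hence the highest index in a nonzero solution $B$ is $N$, and the lowest is at least $-N$. This proves the statements about $N<0$, the kernel and products.

The operator $M$ preserves the span of $b_{-N},\dots,b_N$. Its determinant there is a polynomial in $\ell',\ell$ that annihilates every coefficient of $B$. Up to sign the determinant is monic of degree $2N+1$ in $\ell'$. It vanishes at $\ell=[\lambda]^2$, $\ell'=[\lambda\pm j]^2$ for $0\le j\le N$, because by (\ref{K1}) the first term of $K_j(\pm\lambda)H_\lambda^{N-j}$ is a nonzero scalar solution. So it equals $\pm\Gamma_0\cdots\Gamma_N$, and $\sigma_N(Y)\in\cW_N$.

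It remains to prove surjectivity. By (\ref{restrict}) the smooth curves $\Gamma_j=0$, $0\le j\le N$, meet transversally and without triple points. Therefore polynomial functions on them that agree at the intersections are restrictions of one polynomial. At an intersection of the curves with indices $i>j$, the parameter $\lambda$ on the first satisfies $[2\lambda+i+j]=0$ or $[2\lambda+i-j]=0$. Accordingly we write
\[ K_i(\lambda)=K_{i-j}(\lambda+j)K_j(\lambda)\quad\text{or}\quad K_i(\lambda)=K_j(\lambda+i-j)K_{i-j}(\lambda). \]
By (\ref{K1}) and (\ref{K2}), the value of $K_i$ at this point is the value of $K_j$ times a monic polynomial in $H(\ell)$ of degree $i-j$.

We now define $G$ on the curves $\Gamma_j=0$ in the order $j=N,N-1,\dots,0$. On each we take $K_j$ times a monic polynomial in $H(\ell)$ of degree $N-j$. Its coefficients are functions on the curve, chosen by interpolation to match the finitely many values already prescribed. The resulting polynomial $G$ has $\sigma_N(G)\equiv1$ and $H(\ell')G\equiv GH(\ell)$ modulo $\Gamma_0\cdots\Gamma_N$. By (\ref{comm}), for $W\in\cW_N$ the operator $G\cdot W$ lies in $\cA_N$ and has leading coefficient $W$.
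\end{proof}

\section{The symmetry operator for rational $k$}
Let $k>0$, $\xi=e^{2ik\theta}$ and $\eta=\frac1{2i}\partial_\theta$. The operator $S=q^\eta$ is the shift $\theta\to\theta-ih$, that is, $\xi\to q^k\xi$. We take for $\cD$ the Laurent polynomials in $S$ (the polynomials in $\eta$ if $h=0$) with coefficients rational in $\xi$. Let
\[ L=A_+S+A_0+A_-S^{-1},\quad A_\pm\ne0\qquad (L=\eta^2+\text{lower order terms if }h=0). \]
For $h\ne0$, $H$ is then a five-point operator on the square lattice of mesh $h$ in the variables $(\log r,i\theta)$. We assume that there is a function $X=\gamma_-\xi^{-1}+\gamma_+\xi$, $\gamma_-\ne0$, such that
\be\label{DG}
(\Gamma_0\Gamma_k)\cdot X=0 .
\ee

Relation (\ref{DG}) implies
\be\label{higherDG}
(\Gamma_0\Gamma_k\Gamma_{2k}\cdots\Gamma_{nk})\cdot X^n=0 .
\ee
To see this, let $\chi$ be an eigenfunction of $L$ with eigenvalue $[\lambda]^2$, for generic $\lambda$. (We use local solutions if $h=0$, and functions on a generic orbit of $S$ otherwise.) By (\ref{DG}), $X\chi$ is a sum of eigenfunctions with parameters $\lambda$ and $\lambda\pm k$. Iterating, we see that the left side of (\ref{higherDG}) annihilates $\chi$. It therefore has an infinite dimensional kernel, and so vanishes.

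Suppose $k=p/d$ in lowest terms. We put
\be\label{W}
W=(\Gamma_k\Gamma_{2k}\cdots\Gamma_{(d-1)k})\cdot X^d,\qquad\text{so that}\quad(\Gamma_0\Gamma_p)\cdot W=0 .
\ee
On the conic $\Gamma_p=0$, every element of $\cP$ is uniquely of the form $f_0(\ell)+\Gamma_0f_1(\ell)$. Write $K_p=U_0(\ell)+\Gamma_0U_1(\ell)$ in this way, and let $\Pi(y,\ell)$ be the component $f_0$ of $\pi_p(y,\lambda)$. The polynomial
\[ \Gamma_p(\ell,\ell)=[p]^4-4[p]^2\ell(1+h^2\ell) \]
has simple roots. At these roots $[2\lambda+p]=0$, so $U_0(\ell)=\Pi(H(\ell),\ell)$ by (\ref{K2}). Hence
\[ U_2(\ell)=\frac{\Pi(H(\ell),\ell)-U_0(\ell)}{\Gamma_p(\ell,\ell)} \]
is a polynomial in $\ell$, and we can define
\be\label{Y}
Y=(U_0+\Gamma_0U_1+\Gamma_pU_2)\cdot W .
\ee

\begin{theorem}\label{T2}
If $k=p/d$, the operator (\ref{Y}) commutes with $H$, has $\sigma_p(Y)=W$, and is independent of $H$ and $L$. It is a noncommutative polynomial in $z^{-1},[\vt]^2,[2\vt],L,X$ with coefficients analytic in $h$. For $h=0$ its order is at most $2(p+d-1)$. If $k$ is irrational, no symmetry with coefficients rational in $z$ and $\xi$ is independent of $H$ and $L$.
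\end{theorem}

\begin{proof}
The polynomial $G=U_0+\Gamma_0U_1+\Gamma_pU_2$ equals $K_p$ on $\Gamma_p=0$ and $\Pi(H(\ell),\ell)$ on $\Gamma_0=0$. So $H(\ell')G-GH(\ell)$ is divisible by $\Gamma_0\Gamma_p$, and $[H,Y]=0$ by (\ref{comm}) and (\ref{W}). Since $\sigma_p(K_p)=1$ and $\Pi$ is monic in $y$, the leading coefficients of $U_0,U_1,U_2$ are $1,0,0$. Thus $\sigma_p(Y)=W$.

The analytic dependence on $h$ follows from the identity
\[ \Gamma_0=[p]\cosh(hp)[2\lambda]+[p]^2(1+2h^2\ell) \]
on the conic, and from $\Gamma_p(0,0)\ne0$. If $h=0$, then $\Gamma_0$ raises the order of an operator by at most one, and every other $\Gamma_j$ by at most two. Also $U_j$ has degree at most $2p-j$ when $\vt$ has degree one and $\ell$ has degree two. This gives the bound on the order.

For the remaining statements we use symbols. Write a nonzero element of $\cD$ as $w(\xi)(A_+S)^m$ plus lower powers of $S$, or as $w(\xi)\eta^m$ plus lower order terms if $h=0$. We call $m$ its degree and $w$ its symbol. Then $\Gamma_0$ and $\Gamma_j$ raise the degree by at most one and two, respectively, and act on the top coefficient by
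\be\label{symb}
S-1,\quad(S-q^j)(S-q^{-j})\quad(h\ne0);\qquad 2\eta,\quad4(\eta^2-j^2)\quad(h=0).
\ee
The operator attached to $\Gamma_j$ annihilates $\xi^n$ exactly when $kn=\pm j$. A rational function annihilated by a product of these operators is a combination of such monomials, as one sees by expanding at $\xi=0$.

It follows that the symbol of $W$ is a Laurent polynomial with lowest power $\xi^{-d}$, and that of $L^jW^n$ has lowest power $\xi^{-nd}$. So the $L^jW^n$ are linearly independent. Since $\sigma_{i+np}(H^iL^jY^n)=L^jW^n$, so are the $H^iL^jY^n$.

If $k$ is irrational, (\ref{symb}) shows that $\Gamma_1,\Gamma_2,\dots$ are injective on $\cD$. Then $\cW_N=\cW_0$, and by Theorem \ref{T1} every symmetry is a polynomial in $H$ with coefficients in the centralizer $\cW_0$ of $L$. An element of $\cW_0$ is determined by its action on the two dimensional solution spaces of $L\chi=\ell\chi$, and this action is given by a $2\times2$ matrix polynomial in $\ell$. So the symmetries have rank at most four over $\C[H,L]$, and none is independent of $H$ and $L$.
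\end{proof}

\section{The potential $V=\alpha\frac{(x+iy)^{k-1}}{(x-iy)^{k+1}}$}
Here we take
\[ L=[\eta]^2-\tfrac14\alpha\xi,\qquad X=\xi^{-1}. \]
For $h=\omega=\kappa=0$ we have $-4H=\Delta+\alpha e^{2ik\theta}/r^2$, the first system of \cite{KKM10}. Using $\eta\xi=\xi(\eta+k)$ and
\be\label{sum}
[t+j]^2+[t-j]^2=(q^j+q^{-j})[t]^2+2[j]^2,
\ee
and expanding in powers of $\alpha$, we find
\[ \Gamma_k\cdot X=\tfrac12\alpha[k]^2(1+2h^2L). \]
This commutes with $L$, so (\ref{DG}) holds. By Theorem \ref{T2} the system is superintegrable for all rational $k$ and all $h,\alpha,\omega,\kappa$. On analytic functions, $H$, $L$ and $Y$ converge as $h\to0$ to the corresponding differential operators.

\section{The TTW system}
Let $g_1,\dots,g_4$ be complex numbers. Put $Q=q^k$, $a=g_2+g_4$, $b=g_1+g_3$ and
\[ (c_1,c_2,c_3,c_4)=(Q^{g_1},-Q^{g_2},Q^{g_3+1/2},-Q^{g_4+1/2}),\qquad\lambda_m=k\bigl(m+\tfrac{a+b}2\bigr). \]
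We take $X=\cos2k\theta$, and for $L$ the Askey--Wilson operator
\begin{gather*}
L=[\lambda_0]^2+\frac{A(\xi)(S-1)+A(1/\xi)(S^{-1}-1)}{4h^2},\\
A(\xi)=q^{-\lambda_0}\frac{\prod_{j=1}^4(1-c_j\xi)}{(1-\xi^2)(1-Q\xi^2)}.
\end{gather*}
Since $A=1-ihk(b\cot k\theta-a\tan k\theta)+O(h^2)$, the action of $L$ on analytic functions extends analytically to $h=0$, where
\[ L=\lambda_0^2-\tfrac14\partial_\theta^2-\tfrac k2(b\cot k\theta-a\tan k\theta)\partial_\theta .\]
For $h=\kappa=0$, the operator $4H+2\omega$ is (\ref{TTW}) with the factor $e^{-\omega r^2/2}\cos^ak\theta\sin^bk\theta$ removed from the wave function. For $h=0$ and $\kappa\ne0$ the metric of $4H$ has constant curvature $\kappa$.

We need the following properties of the Askey--Wilson and Jacobi polynomials \cite[\S14.1, \S9.8]{KLS}. There are polynomials $\chi_m$ of degree $m$ in $X$ with $L\chi_m=[\lambda_m]^2\chi_m$ and
\be\label{rec}
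X\chi_m=\rho(\lambda_m)(\chi_{m+1}-\chi_m)+\rho(-\lambda_m)(\chi_{m-1}-\chi_m)+\tfrac12(c_1+c_1^{-1})\chi_m .
\ee
Here
\begin{align*}
\rho(\lambda)&=\frac{\prod_{j=1}^4(1-\hat c_jq^\lambda)}{2c_1(1-q^{2\lambda})(1-Qq^{2\lambda})}&&(h\ne0),\\
\rho(\lambda)&=\frac{(\lambda+\frac k2+\mu_1)(\lambda+\frac k2+\mu_2)}{\lambda(2\lambda+k)}&&(h=0),
\end{align*}
with $\hat c_1=q^{\lambda_0}$, $\hat c_j=c_1c_jq^{-\lambda_0}$ for $j>1$, $\mu_1=k(a+b-1)/2$ and $\mu_2=k(b-a)/2$. These formulas hold for all $m$ if the parameters are generic. After rescaling $\chi_m$, they hold for all large $m$ for any parameters.

By (\ref{rec}), $(\Gamma_0\Gamma_k)\cdot X$ annihilates $\chi_m$ for large $m$, so (\ref{DG}) holds. \emph{Thus the difference TTW system is superintegrable for all rational $k$ and all $h,\omega,\kappa,g_j$, and $H,L,Y$ converge as $h\to0$ to the operators of the differential system.} The degeneracies of (\ref{TTW}) also survive. Indeed $H$ is triangular on the functions $z^{\lambda_m+n}\chi_m$, $n\ge0$, with diagonal entries $\ve(\lambda_0+n+km)$.

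\medskip\noindent{\bf Example 1}: For $k=1$ and $h=\kappa=0$, formula (\ref{Y}) gives
\begin{multline*}
Y=X\Bigl(\omega(\vt+\tfrac12)-z^{-1}(\vt^2+L-\tfrac12)\Bigr)\\
+[L,X]\Bigl(z^{-1}(\vt-\tfrac12)-\tfrac\omega2\Bigr)-\frac{(a+b-1)(b-a)}{2z}.
\end{multline*}
When $a=b=\omega=0$ this is $\frac14(\partial_y^2-\partial_x^2)$.

\medskip
From now on all operators are invariant under $\theta\to-\theta$, and $\cD$ is the corresponding subalgebra. We call the couplings \emph{nonresonant} if no $\hat c_j^2$ lies in $Q^{\mathbb Z}$ when $h\ne0$, and if $a\pm b\notin\mathbb Z$ when $h=0$.

\begin{theorem}\label{T3}
Every symmetry that commutes with $L$ is a polynomial in $H$ and $L$. Let $k=p/d$, and suppose that $d=1$ or that the couplings are nonresonant. Then the operators
\[ 1,\qquad Y^J,\qquad[L,Y^J]\qquad(J\ge1) \]
form a basis of the symmetry algebra as a left module over $\C[H,L]$. In particular $H,L,Y$ generate this algebra.
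\end{theorem}

\begin{proof}
Let $\cV_n$ be the kernel of $\Gamma_0\Gamma_k\cdots\Gamma_{nk}$ on $\cD$. We first show that
\be\label{V}
\cV_n=\sum_{j=0}^n\C[\ell',\ell]\cdot X^j .
\ee
One inclusion is (\ref{higherDG}). Conversely, let $U\in\cV_n$ have degree $m$ and symbol $w$. By reflection invariance $m\ge0$, and by (\ref{symb}) $w$ lies in the span of $\xi^{-n},\dots,\xi^n$. If $m=0$, then $U$ is a polynomial in $X$ of degree at most $n$. If $m>0$ and $h\ne0$, the symbols of $X^jL^m$ and $LX^jL^{m-1}$, $j\le n$, span all such $w$. If $m>0$ and $h=0$, then $w$ has parity $(-1)^m$ in $\theta$, and we use $X^jL^{m/2}$ or $[L,X^j]L^{(m-1)/2}$ instead. Induction on $m$ proves (\ref{V}). In particular $\cV_0=\C[L]$, and with Theorem \ref{T1} this gives the first assertion.

By (\ref{symb}), $\Gamma_j$ is injective when the integer $j$ is not a multiple of $p$. Hence, with $J=\lfloor N/p\rfloor$ and $n=Jd$,
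\[ \cW_N=\cW_{Jp}=\ker(\Gamma_0\Gamma_p\cdots\Gamma_{Jp})\subset\cV_n .\]
Let $J\ge1$ and $U\in\cW_{Jp}$. By (\ref{rec}) and (\ref{V}), for large $m$ we have $U\chi_m=\sum_{|j|\le n}u_j(\lambda_m)\chi_{m+j}$, where the $u_j$ are quotients of elements of $\cP$. The definition of $\cW_{Jp}$ forces $u_j=0$ unless $d$ divides $j$. Write $U=F\cdot X^n$ modulo $\cV_{n-1}$, and let $f\in\cP$ be the restriction of $F$ to $\Gamma_{Jp}=0$. Writing $\rho=\nu/([2\lambda][2\lambda+k])$ with $\nu\in\cP$, we get
\[ u_n=f\,\frac{\prod_{i=0}^{n-1}\nu(\lambda+ik)}{\prod_{i=0}^{2n-1}[2\lambda+ik]}. \]
Thus $f$ is determined by $U$, and $f=0$ exactly when $U\in\cW_{(J-1)p}$. For $U=W^J$, formula (\ref{restrict}) shows that $f$ is a nonzero constant times
\[ D_J=\prod_{0<i<2n,\ d\nmid i}[2\lambda+ik]. \]

We claim that $D_J$ divides $f$ for every $U$. This is trivial if $d=1$. In general the operator $\sum_ju_j(\lambda)e^{jk\partial_\lambda}$ preserves the polynomials in $[\lambda]^2$. Indeed it suffices to check this for $U=L$, where it is clear, and for $U=X$. In the latter case the differences in (\ref{rec}) cancel the poles at $[2\lambda\pm k]=0$, and evenness cancels those at $[2\lambda]=0$. It follows that $\sum_ju_j(\lambda)T([\lambda+jk]^2)\in\cP$ for every polynomial $T$ with coefficients in $\cP$. The choice $T(y)=\prod_{-J\le j<J}(y-[\lambda+jp]^2)$ gives
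\[ u_n\prod_{j=0}^{2J-1}[2\lambda+jp]\in\cP .\]
So $D_J$ divides $f\prod_i\nu(\lambda+ik)$. By nonresonance it is prime to each $\nu(\lambda+ik)$, and the claim follows.

Therefore $\cW_{Jp}/\cW_{(J-1)p}$ is a free $\cP$-module generated by $W^J$. Since $\cP=\C[\ell']\oplus\C[\ell']\Gamma_0$, the space $\cW_N$ has the basis $1,W^J,[L,W^J]$, $1\le J\le N/p$, over $\C[L]$. These are the leading coefficients of $H^N$, $H^{N-Jp}Y^J$ and $H^{N-Jp}[L,Y^J]$, and Theorem \ref{T1} completes the proof.
\end{proof}

The structure equations follow. Under the hypotheses of the theorem, the symmetries annihilated by $\Gamma_0\Gamma_p$ form the $\C[H,L]$-module $\cB$ spanned by $1,Y,[L,Y]$, again by Theorem \ref{T1}. Let $I=Y+f(H,L)$ for any polynomial $f$, and put $R=[L,I]$ and $c=q^p+q^{-p}$. With braces for the anticommutator, we have
\begin{align}
\Gamma_p\cdot I&\in\C[H,L],\label{R1}\\
\{L,I^2\}-c\,ILI-2[p]^2I^2&\in\cB,\label{R2}\\
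cR^2-\{I,[L,R]\}+[p]^2[2p]^2I^2&\in\cB.\label{R3}
\end{align}
The first operator commutes with $L$, which proves (\ref{R1}). For the others, note that $I$ changes the index of $\psi(z)\chi_m$ by $0$ or $\pm d$. It is enough to show that the components changing it by $\pm2d$ cancel. For (\ref{R2}) this is (\ref{sum}). For (\ref{R3}) it is the identity
\[ c\,\delta_+\delta_--\delta_+^2-\delta_-^2+[p]^2[2p]^2=0,\qquad\delta_\pm=[p][2t\pm p]. \]

\section{The polynomial algebra for integer $k$}
In this section $h=\kappa=0$ and $k$ is a positive integer, so $p=k$ and $W=X$. L\'opez Vieyra and Turbiner remove the further factor $z^{\lambda_0}$ from the wave function and use the variables $z$ and $\zeta=z^k\sin^2k\theta$. Their algebra $g^{(k)}$ contains
\be\label{gk}
\partial_z,\quad z\partial_z,\quad\zeta\partial_\zeta,\quad z^i\partial_\zeta\ \ (0\le i\le k),\quad\zeta\partial_z^k .
\ee
Their operators are $4H$ and $4L$, up to additive constants, and $\frac12(-4)^kI$. In our normalization \cite[Conjecture 2]{TLW} asserts that there is an independent symmetry $I$ of order $2k$ with the following properties, where $R=[L,I]$.
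\begin{enumerate}
\item[(a)] $H$, $L$ and $I$ lie in $g^{(k)}$.
\item[(b)] $[L,R]$, $[I,R]$ and $R^2$ are combinations of the ordered monomials $H^iL^jI^nR^s$, $s\le1$. At $\omega=0$ one has $[I,R]=4k^2H^kI-2k^2I^2$.
\item[(c)] The expressions for $[L,R]$ and $[I,R]$ have degree $k+1$.
\end{enumerate}
Let $\delta$ be the minimum, over all independent symmetries $I$ of order $2k$, of the larger of the degrees of $[L,R]$ and $[I,R]$. Put
\[ \delta_*=\frac{3k-1}2\quad(k\text{ odd}),\qquad\delta_*=\frac{3k-4}2\quad(k\text{ even}). \]

\begin{theorem}\label{T4}
Statements (a) and (b) hold for all $k$, and $\delta\le\max(k+1,\delta_*)$. Suppose that $\omega\ne0$ and, if $k$ is even, that $a,b\notin\{-\frac12,\frac32\}$. Then $\delta=\max(k+1,\delta_*)$, so (c) holds if and only if $k\in\{1,2,3,4,6\}$.
\end{theorem}

\begin{proof}
\emph{The symmetries of order $2k$.} A symmetry with nonzero leading coefficient $\sigma_N$ has order at least $2N$ plus the order of $\sigma_N$. We have $\cW_N=\C[L]$ for $N<k$, and the elements of order zero in $\cW_k$ are spanned by $1$ and $X$. So up to a constant factor $I=Y+f(H,L)$, where $f$ is any polynomial of degree at most $k$.

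The principal symbol of $I$ depends on $\theta$, while those of $H$ and $L$ do not. Hence these three symbols are algebraically independent, and $R$ has odd order $2k+1$. The ordered monomials with $s\le1$ are therefore linearly independent, and the expansions in (b) are unique.

Put $E=H+\omega/2$ and $s_j=(k+1)/2-j$. For $\lambda=\lambda_m$ and $\ell=\lambda^2$, the coefficient of $\chi_m$ in (\ref{rec}) is $-4\mu_1\mu_2/(4\ell-k^2)$. Hence
\be\label{action}
I(\psi\chi_m)=\rho(\lambda)K_k(\lambda)\psi\,\chi_{m+1}+y(\ell)\psi\,\chi_m+\rho(-\lambda)K_k(-\lambda)\psi\,\chi_{m-1},
\ee
where
\[ y(\ell)=\frac{4P(\ell)}{4\ell-k^2},\qquad P=-\mu_1\mu_2\Pi+(\ell-\tfrac{k^2}4)f .\]
We regard $P$ as a polynomial in $E$ and $\ell$, and suppress $E$ in the notation. As $f$ varies, $P$ runs over all polynomials of total degree at most $k+1$ with
\be\label{Pcond}
P(k^2/4)=-\mu_1\mu_2\prod_{j=1}^k(E-\omega s_j).
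\ee

\emph{Proof of (a).} Let $\mathcal F_N$ be the span of the $z^i\zeta^j$ with $i,j\ge0$ and $i+kj\le N$. For generic $a,b$, the space $z^{\lambda_0}\mathcal F_N$ is spanned by the $z^{\lambda_m+i}\chi_m$ with $i\ge0$ and $i+km\le N$. We have
\[ K(\lambda)z^{\lambda+i}=\omega i\,z^{\lambda+i}-i(i-1)z^{\lambda+i-1}, \]
so $K_k(\lambda)$ maps $z^\lambda\C[z]$ into $z^{\lambda+k}\C[z]$. Also $K_k(-\lambda)$ maps $z^\lambda\C[z]$ into $z^{\lambda-k}\C[z]$, and $H_\lambda$ preserves it. None of these operators raises the degree in $z$. By (\ref{action}), the gauged operators $H,L,I$ preserve every $\mathcal F_N$, and by continuity this holds for all $a,b$.

A differential operator that preserves every $\mathcal F_N$ is a combination of monomials $z^i\zeta^j\partial_z^m\partial_\zeta^n$ with $i+kj\le m+kn$. From the symbol of such a monomial remove all factors $z\partial_z$ and $\zeta\partial_\zeta$. What remains is $\partial_z^m\partial_\zeta^n$, or $z^i\partial_\zeta^n$ with $i\le kn$, or $\zeta^j\partial_z^m$ with $kj\le m$. Each is a product of operators (\ref{gk}), and induction on the order proves (a).

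\emph{Proof of (b).} From (\ref{action}) we get $\Gamma_k\cdot I=-4k^2P(L)$, that is,
\be\label{LR}
[L,R]=4k^2LI-2k^2R-k^4I-4k^2P(L).
\ee
By (\ref{R2}) there are $P_0,P_1,P_2\in\C[E,L]$ with
\be\label{IR}
Z:=[I,R]+2k^2I^2=P_0+P_1I+P_2R .
\ee
These two relations put (\ref{R3}) in ordered form, which gives the expression for $R^2$.

We now compute the $P_j$ from (\ref{action}), using $[I,R]=2ILI-\{L,I^2\}$. The component of $Z$ from $\ell$ to a neighbour $\ell'=(\lambda\pm k)^2$ is that of $I$ multiplied by
\[ y(\ell)(\ell-\ell'+2k^2)+y(\ell')(\ell'-\ell+2k^2)=4k^2\frac{P(\ell')-P(\ell)}{\ell'-\ell}. \]
So $P_1(\ell')+(\ell'-\ell)P_2(\ell')$ is the remainder of the right side modulo $\Gamma_k$. In particular $\deg P_1\le k$ and $\deg P_2\le k-1$. Eliminating $P_2$ between the two neighbours, and putting $u_\pm=\lambda\pm k/2$, we get
\[ P_1(\ell)=\frac k\lambda\left(\frac{u_-}{u_+}\bigl(P((\lambda+k)^2)-P(\ell)\bigr)-\frac{u_+}{u_-}\bigl(P((\lambda-k)^2)-P(\ell)\bigr)\right). \]

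By (\ref{K3}), a step from $\lambda$ to $\lambda\pm k$ in (\ref{action}), followed by the step back, gives the factor $\cN/(v(4v-k^2))$ at $v=u_\pm^2$, where
\[ \cN=(v-\mu_1^2)(v-\mu_2^2)\prod_{j=1}^k\bigl((E-\omega s_j)^2-\omega^2v\bigr). \]
Put $v=u^2$ and $P^\pm=P((u\pm k/2)^2)$. Since $y(\ell)=P(\ell)/(u_+u_-)$, the diagonal components of $Z$ and of $P_1I$ are
\[ \frac k\lambda\left[\frac{\cN}v\right]_{u=u_-}^{u=u_+}+2k^2y(\ell)^2\qquad\text{and}\qquad\frac k\lambda\left[\frac{P^+P^-}v\right]_{u=u_-}^{u=u_+}+2k^2y(\ell)^2 .\]
Subtracting, we obtain
\be\label{P0}
P_0=\frac k\lambda\left[\frac{\cN-P^+P^-}v\right]_{u=\lambda-k/2}^{u=\lambda+k/2}.
\ee
The numerator is a polynomial in $E$ and $v$, divisible by $v$ because of (\ref{Pcond}). For $\omega=0$ and $f=H^k$ these formulas give $P_1=4k^2H^k$ and $P_0=P_2=0$. This proves (b).

\emph{Reduction of (c).} By (\ref{LR}) and (\ref{IR}), the larger of the two degrees lies between $\max(\deg P,\deg P_0)$ and $\max(k+1,\deg P_0)$. Write
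\[ P=\sum_{i=0}^kp_i(\ell)E^{k-i},\qquad\cN=\sum_{i=0}^{2k}n_i(v)E^{2k-i},\qquad\cN-P^+P^-=\sum_{i=0}^{2k}r_i(v)E^{2k-i}. \]
The only constraints on $p_i$ are $\deg p_i\le i+1$ and the prescribed value $p_i(k^2/4)$. The $s_j$ are symmetric about $0$, so this value and $n_i$ both vanish for odd $i$. Also $\deg n_i\le2+i/2$.

In (\ref{P0}), a term $v^j$ of the numerator contributes a polynomial in $\ell$ of degree exactly $j-2$, and contributes nothing if $j=1$. Hence
\be\label{degP0}
\deg P_0=\max\{2k-i+\deg r_i-2:\ \deg r_i\ge2\}.
\ee
Thus $\deg P_0<2k$ forces $\deg r_0\le1$, which means
\[ p_0=\pm(\ell-\tfrac{k^2}4)-\mu_1\mu_2,\qquad r_0=\gamma v,\qquad\gamma=k^2-(\mu_1\mp\mu_2)^2 .\]
In that case $\deg P=k+1$. Since $2k\ge k+1$, we always have $\delta\ge k+1$. Note that $\gamma\ne0$ if $a,b\notin\{-\frac12,\frac32\}$. For $1\le i\le k$,
\be\label{ri}
r_i=n_i-\sum_{0<j<i}p_j^+p_{i-j}^--(p_0^+p_i^-+p_0^-p_i^+).
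\ee
With $p_0$ as above, the last bracket has degree exactly $\deg p_i+1$ in $v$.

Give $E$ and $u$ weight one, so that $v$ has weight two, and put $D=E^2-\omega^2v$. The part of $\cN$ of highest weight is $v^2D^k$, of weight $2k+4$. We write $O(E^j)$ for terms of degree at most $j$ in $E$.

\emph{The upper bound.} Take the upper sign in $p_0$. By (\ref{ri}) we can choose the nonconstant terms of $p_1,\dots,p_k$ in turn so that $\deg r_i\le1$. The constant terms are then fixed by (\ref{Pcond}), and they do not affect this property. Inductively, $p_i=0$ for odd $i$ and $\deg p_i\le1+i/2$. Hence for all $i\le2k$ we have $\deg r_i\le2+i/2$, and $r_i=0$ if $i$ is odd. Only even $i>k$ contribute to (\ref{degP0}).

For odd $k$ this gives $\deg P_0\le2k-(k+1)/2=\delta_*$. For even $k$, let $P_*$ be the part of $P(v)$ of weight $k+2$. Then
\[ (vD^{k/2}-P_*)(vD^{k/2}+P_*)=O(E^{k-1}). \]
The second factor has degree $k$ in $E$, so $P_*=vD^{k/2}$. Therefore $\deg r_i\le1+i/2$ for all $i$, and $\deg P_0\le2k-1-(k+2)/2=\delta_*$. This choice of $I$ is polynomial in $\omega$ and reduces to $Y+H^k$ at $\omega=0$, so it also satisfies (a) and (b).

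\emph{The lower bound.} Let $\omega\ne0$ and $k\ge3$; for $k\le2$ there is nothing more to prove. Suppose that $\deg P_0<\delta_*$. Then $p_0$ is as above, and by (\ref{degP0})
\be\label{bound}
\deg r_i\le\max(1,\ \delta_*+1-2k+i).
\ee
For $i\le k$ this is at most $2+i/2$, so (\ref{ri}) gives $\deg p_i\le1+i/2$ by induction. Thus $P(v)$ has weight at most $k+2$. Let $P_*$ again be its part of weight $k+2$.

If $k$ is odd, (\ref{bound}) shows that a term of $\cN-P^+P^-$ of weight $2k+4$ has $i\ge k+3$. So $v^2D^k-P_*^2=O(E^{k-3})$. Expanding at $E=\infty$ gives $\pm P_*=vD^{k/2}+O(E^{-3})$. This is impossible, because $P_*$ is a polynomial and $D^{k/2}$ has a nonzero term in $E^{-1}$.

If $k$ is even, (\ref{bound}) shows that all terms of $\cN-P^+P^--\gamma vE^{2k}$ of weight at least $2k+2$ are $O(E^{k-4})$. With $P=P(u^2)$, Taylor's formula gives
\[ P^+P^-=P^2+\tfrac{k^2}4(PP_{uu}-P_u^2)+\text{terms of weight at most }2k .\]
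In weight $2k+4$ we get $P_*=\pm vD^{k/2}$, as before. Since $\cN$ has no terms of odd weight, weight $2k+3$ shows that $P$ has no part of weight $k+1$. In weight $2k+2$, the contributions of $\cN$ and of $PP_{uu}-P_u^2$ are divisible by $D^{k-2}$, and that of $P^2$ is divisible by $D^{k/2}$. Since $k\ge4$, it follows that the remainder of $\gamma vE^{2k}$ modulo $D^{k/2}$ is $O(E^{k-4})$. But expanding $E^{2k}=(D+\omega^2v)^k$ shows that this remainder has the leading term
\[ \gamma v\binom k{k/2-1}(\omega^2v)^{k/2+1}E^{k-2}\ne0 .\]
This contradiction completes the proof.
\end{proof}

\noindent{\bf Example 2}: For $k=3$ the optimal choice has $P_*=v(E^3-\frac32\omega^2vE)$, and (\ref{P0}) gives the term $\frac{81}2\omega^4H^2L^2$ in $[I,R]$. In the notation of \cite{LT} this is $648\,\omega^4\mathcal H^2\mathcal I_1^2$, which agrees with the term found there by computer algebra. For $k=5$ we have
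\[ P_*=v\bigl(E^5-\tfrac52\omega^2vE^3+\tfrac{15}8\omega^4v^2E\bigr), \]
and $[I,R]$ contains the term $-125\,\omega^6H^4L^3$. Its degree is $7$, where the conjecture allows only $6$.

\section{Discussion}
The method rests on the fact that a symmetry is determined, up to symmetries with a weaker pole at the origin, by one angular operator. That operator is subject to a single linear relation. Neither the radial parameters nor the nature of $L$ affect this reduction. For this reason one argument covers differential and difference operators, and Theorem \ref{T1} also applies to angular operators with spin or in several variables.

Our completeness statements have the following limits. They concern symmetries with rational coefficients, and for special couplings this restriction matters. For example, if $h=\kappa=a=b=0$ the system is the isotropic oscillator, which is superintegrable whatever $k$ is. The same example shows that nonresonance cannot be dropped from Theorem \ref{T3}. For $d>1$ the function $\cos2p\theta$ lies in $\cW_p$, but is not a combination of $1,W,[L,W]$ over $\C[L]$. For resonant couplings Theorem \ref{T1} still describes the symmetries, but we have not found generators in general. For even $k\ge8$ we have not determined $\delta$ when $a$ or $b$ equals $-\frac12$ or $\frac32$. Finally, as in \cite{KKM10}, all commutation relations here are algebraic identities, and we have not studied self-adjoint realizations of the difference systems.

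\end{document}
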